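# The solution structure of the two multi-component BKP hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract**

Wu, Liu and Zeng extended the BKP hierarchy by a flow with self-consistent sources in two ways: an odd flow with skew-symmetric sources, and an even flow with symmetric sources. We prove that the first kind is the only extension of this form that is solvable for arbitrary data, and we determine all Lax operators that solve the second kind. The second kind is not a (2+1)-dimensional hierarchy. It is the union of two explicit families of (1+1)-dimensional systems, which contain the sine-Gordon equation, the Maxwell-Bloch system with pumping and a Drinfeld-Sokolov flow of type D. The main tool is a sharp isospectrality theorem for KP flows with finitely many sources.

## 1. Introduction

Soliton equations with self-consistent sources go back to Mel'nikov [1]. Liu, Zeng and Lin [2] obtained both types of KP equation with sources by adding a squared eigenfunction symmetry to one KP flow. Sources for the BKP equation were found by Hu and Wang [3]. Wu, Liu and Zeng [4] then proposed two kinds of multi-component BKP (mcBKP) hierarchy, modelled on the symmetry constraint [5] and on the nonstandard constraint of Loris [6]. They proved that the Lax equations imply zero-curvature equations, but did not examine when the Lax equations can be solved. Bilinear identities for the first kind were later given in [7]. We know of no description of the solutions of the second kind.

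Recall [8, 9] that the BKP hierarchy is built on an operator
$$L=\partial+u_1\partial^{-1}+u_2\partial^{-2}+\cdots,\qquad L^\dagger=-L,\qquad\text{where } A^\dagger=\partial^{-1}A^*\partial. \tag{1.1}$$
We say that such an $L$ is *of B-type*. The condition leaves $u=u_1,u_3,\dots$ free and expresses each $u_{2j}$ through the preceding ones. With $B_n=(L^n)_+$, the flows of $L$ and of its eigenfunctions $\Phi_a$ are
$$L_{t_n}=[B_n,L],\qquad \Phi_{a,t_n}=B_n(\Phi_a),\qquad n\text{ odd},\quad t_1=x. \tag{1.2}$$
For $k\ge1$ and a constant matrix $C$, we add the flow
$$L_\tau=[M,L],\qquad M=B_k+S_C,\qquad S_C=\sum_{a,b}C_{ab}\Phi_a\partial^{-1}\Phi_b', \tag{1.3}$$
where the prime means $\partial_x$. The two hierarchies of [4] are the cases
$$M=B_k+\sum_{i=1}^N(r_i\partial^{-1}q_i'-q_i\partial^{-1}r_i'),\qquad k\text{ odd (first kind)}, \tag{1.4}$$
$$M=B_k+\sum_{i=1}^N(r_i\partial^{-1}q_i'+q_i\partial^{-1}r_i'),\qquad k\text{ even (second kind)}. \tag{1.5}$$
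Their individual members are the systems
$$B_{n,\tau}-M_{t_n}+[B_n,M]=0,\qquad q_{i,t_n}=B_n(q_i),\qquad r_{i,t_n}=B_n(r_i), \tag{1.6}$$
which [4] presents as integrable (2+1)-dimensional equations in both cases.

In this paper we show that the two kinds behave quite differently. The system (1.1)-(1.3) is solvable for arbitrary data exactly when it is of the first kind (Theorem 1). Every member of the second kind forces a differential equation on $u$ in the variables $x,\tau$ alone (Theorem 2). Our main result, Theorem 4, lists all solutions $L$ of the second kind for every even $k$.

The second kind imposes a hidden constraint on $L$, and the difficulty is that this constraint may vary with $\tau$. Grinevich and Taimanov [10] showed that sources can deform a spectral curve, and they found conservation laws for periodic potentials. Theorem 3 gives an algebraic criterion, with no periodicity assumption, under which the constraint can be chosen independent of $\tau$.

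Section 2 characterizes the first kind. Section 3 derives the hidden constraint of the second kind, and section 4 proves the isospectrality theorem. Section 5 contains the classification and examples. Section 6 concludes.

## 2. The first kind of mcBKP hierarchy

Functions are formal power series in $x$ and $\hat t=(t_3,t_5,\dots)$ over a differential field $K$ of functions of $\tau$, with constants $\mathbb C$. We assume that $K$ is algebraically closed and that every linear system $y_\tau=Ay$ over $K$ has a fundamental matrix. By repeated algebraic and Picard-Vessiot extensions, $\mathbb C((\tau))$ embeds in such a field, and so does the field of meromorphic functions on a disc. Put $R=K[[x]]$.

Over $R$ we have $L=W\partial W^{-1}$ with $W=1+O(\partial^{-1})$. The operators commuting with $L$ are the series $g(L)$ with $g\in K((z^{-1}))$. For a differential operator $D$ we shall often use
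$$(D\alpha\partial^{-1}\beta)_-=D(\alpha)\partial^{-1}\beta,\quad (\alpha\partial^{-1}\beta D)_-=\alpha\partial^{-1}D^*(\beta),\quad \partial^{-1}\alpha'\partial^{-1}=\alpha\partial^{-1}-\partial^{-1}\alpha. \tag{2.1}$$

The equations (1.1), (1.2) have a unique solution with arbitrary values at $\hat t=0$ [8, 9]. The next lemma therefore lets us study (1.3) over $R$.

**Lemma 1.** Under (1.1) and (1.2), equation (1.3) holds if it holds at $\hat t=0$. It is equivalent to the vanishing of $Z_n=B_{n,\tau}-M_{t_n}+[B_n,M]$ for all odd $n$.

**Proof.** Since $\Phi_b'$ is an adjoint eigenfunction, (2.1) gives $S_{C,t_n}=[B_n,S_C]_-$, as in [4]. Hence
$$[B_n,M]-M_{t_n}=[B_n,S_C-(L^k)_-]_+=[L^n,M]_+ .$$
For $\Delta=L_\tau-[M,L]$ we obtain
$$Z_n=\Big(\sum_{i=0}^{n-1}L^i\Delta L^{n-1-i}\Big)_+,\qquad \Delta_{t_n}=[B_n,\Delta]+[Z_n,L].$$
These equations are linear and homogeneous in $\Delta$, so the first claim follows by induction on the degree in $\hat t$. If $\Delta\ne0$, its leading term makes $Z_n\neq0$ for large $n$. ∎

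**Lemma 2.** If $L$ is of B-type, then
$$M^\dagger=(-1)^kB_k+S_{C^T}-\partial^{-1}\Big(B_k(1)+\sum_{a,b}C_{ab}\Phi_a\Phi_b\Big)', \tag{2.2}$$
and $B_k(1)=0$ for odd $k$. If (1.3) also holds, then $H=\frac12(M+M^\dagger)$ commutes with $L$.

**Proof.** The map $\dagger$ is an anti-involution that preserves the order. By (2.1),
$$(\alpha\partial^{-1}\beta')^\dagger=\beta\partial^{-1}\alpha'-\partial^{-1}(\alpha\beta)'.$$
Writing $B_k=D\partial+b$ with $b=B_k(1)$, we get $B_k^\dagger=-D^*\partial+b-\partial^{-1}b'$. The differential part of this operator is $(-1)^kB_k$, because $(L^k)^\dagger=(-1)^kL^k$. This proves (2.2), and $b=0$ for odd $k$. Finally, applying $\dagger$ to (1.3) gives $L_\tau=-[M^\dagger,L]$. ∎

**Theorem 1.** The following conditions are equivalent.

(a) For every B-type $L_0$ over $\mathbb C[[x]]$ and all $\Phi_a^0\in\mathbb C[[x,\tau]]$, the system (1.1)-(1.3) has a power series solution with $L=L_0$ at $\tau=\hat t=0$ and $\Phi_a=\Phi_a^0$ at $\hat t=0$.

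(b) $k$ is odd and $C^T=-C$. Equivalently, $M$ has the form (1.4) after a linear change of the $\Phi_a$.

In this case the solution is unique. For (1.4) with $N\ge1$, every element of $\mathbb C[[x,\tau]]$ occurs as $u|_{\hat t=0}$.

**Proof.** By Lemma 1 we work at $\hat t=0$. The operator $[M,L]=[S_C-(L^k)_-,L]$ has negative order, and its coefficients are differential polynomials in the $u_j$ and $\Phi_a$. So (1.3) determines $L$ order by order in $\tau$, and only the B-type condition is in question.

Assume (b). If $L^\dagger\equiv-L$ modulo $\tau^j$, then (2.2) gives $M^\dagger\equiv-M$ and hence $[M,L]^\dagger\equiv-[M,L]$. Thus $L^\dagger\equiv-L$ modulo $\tau^{j+1}$, which proves (a).

Assume (a). By Lemma 2, $[H,L_0]=0$ at $\tau=0$ for all data. If $k$ is even, take $\Phi_a=0$ and
$$L_0=\big(\partial^k+x\partial^{-2}+(x\partial^{-2})^\dagger\big)^{1/k}.$$
This operator is of B-type, by uniqueness of the monic root. But $H=\partial^k$ does not commute with $L_0^k=\partial^k+2x\partial^{-2}+\cdots$. So $k$ is odd.

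If $C^T\ne-C$, choose a constant vector $v$ with $v^TCv=1$, and put $\Phi_a=v_a\Phi$ with $\Phi=x^2$. Then $H=\partial^{-1}\Phi'\partial^{-1}\Phi'$ has the nonconstant leading coefficient $4x^2$, so it cannot commute with $L_0$. This proves (b).

For the last statement take $r_1=1$ and $q_i=r_i=0$ for $i>1$. The residue of (1.3) is then
$$u_\tau=(\operatorname{res}L^k)'-q_1''.$$
Given $u$, choose any B-type $L_0$ with $u_1=u(x,0)$, and solve this equation for $q_1$ at each order in $\tau$. ∎

## 3. The second kind of mcBKP hierarchy

### 3.1 The hidden constraint

The *rank* of an operator $A$ over $R$ is the least $p$ such that $A_-=\sum_{i=1}^p\alpha_i\partial^{-1}\beta_i$, or infinity if there is none. Associate with $A_-=\sum_{i\ge0} a_i\partial^{-i-1}$ the kernel
$$\langle A\rangle=\sum_{i\ge0}a_i(x)\frac{(x-y)^i}{i!}\in K[[x,y]]. \tag{3.1}$$
It determines $A_-$ and satisfies $\langle\alpha\partial^{-1}\beta\rangle=\alpha(x)\beta(y)$ and $\langle\partial A\rangle=\partial_x\langle A\rangle$. We may therefore identify $\alpha\partial^{-1}\beta$ with $\alpha\otimes\beta\in R\otimes_KR$. The rank of $A$ is the rank of the matrix of Taylor coefficients of $\langle A\rangle$. By (2.1), the rank is subadditive for sums and for products. Also $\operatorname{rank}A_\tau\le2\operatorname{rank}A$.

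For the second kind, (2.2) gives
$$M=H+\partial^{-1}w,\qquad w=\Big(\tfrac12B_k(1)+\sum_iq_ir_i\Big)', \tag{3.2}$$
where $H^\dagger=H$, $H_+=B_k$ and $\operatorname{rank}H\le2N+1$. By Lemma 2, every solution satisfies
$$H=f(L),\qquad f=z^k+\sum_{j\ge1}f_j(\tau)z^{-2j},\qquad L_\tau=[\partial^{-1}w,L]. \tag{3.3}$$

Thus a nonconstant series in $L$ has finite rank. The next lemma gives normal forms for such operators. We write $\alpha\circ\beta=\alpha\partial^{-1}\beta+\beta\partial^{-1}\alpha$.

**Lemma 3.** Let $H=\partial^k+\cdots$ have finite rank and satisfy $H^\dagger=H$. For any $w\in R$ put $Y=H_\tau-[\partial^{-1}w,H]$.

(a) There are a differential operator $Q=-Q^*$ and functions $\varphi_1,\dots,\varphi_m$, with $m\le\operatorname{rank}H$ and the $\varphi_a'$ linearly independent over $K$, such that
$$H=\partial^{-1}\Big(Q-\sum_a\varphi_a'\partial^{-1}\varphi_a'\Big). \tag{3.4}$$
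With $h=Q(1)-\sum_a\varphi_a\varphi_a'$ we have
$$H_-=-\sum_a\varphi_a\partial^{-1}\varphi_a'-\partial^{-1}h, \tag{3.5}$$
$$\partial Y=Q_\tau-(w\partial^{-1}Q-Q\partial^{-1}w)_+-\sum_a(\varphi_{a,x\tau}-w\varphi_a)\circ\varphi_a'+w\circ h. \tag{3.6}$$

(b) Let $E$ be the $K$-span of the $\varphi_a'$. If $h\in E$, we can make $h=0$ by adding elements of $K$ to the $\varphi_a$. Then
$$H=\kappa+\Big(P+\sum_a\varphi_a\partial^{-1}\varphi_a\Big)\partial \tag{3.7}$$
with $\kappa\in K$ and a differential operator $P=-P^*$. If $\omega_a'=w\varphi_a$ and $\sigma=P(w)+\sum_a\varphi_a\omega_a+\frac12\kappa_\tau$, then
$$Y\partial^{-1}=P_\tau-(\partial^{-1}wP-Pw\partial^{-1})_++\sum_a(\varphi_{a,\tau}-\omega_a)\circ\varphi_a+\sigma\circ1. \tag{3.8}$$

The identities (3.5), (3.6) and (3.8) do not require the $\varphi_a'$ to be independent.

**Proof.** (a) The operator $G=\partial H$ is skew-adjoint, so $G_-$ is a symmetric tensor. Diagonalizing it gives (3.4), and (3.5) follows from (2.1). Next, $\partial Y=G_\tau-(w\partial^{-1}G-G\partial^{-1}w)$. By (2.1),
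$$(w\partial^{-1}Q-Q\partial^{-1}w)_-=-w\circ Q(1),$$
$$w\partial^{-1}\varphi'\partial^{-1}\varphi'-\varphi'\partial^{-1}\varphi'\partial^{-1}w=(w\varphi)\circ\varphi'-w\circ(\varphi\varphi').$$
These two formulas give (3.6).

(b) We have $\partial\varphi\partial^{-1}\varphi\partial=\varphi^2\partial+\varphi\varphi'-\varphi'\partial^{-1}\varphi'$. So $D=G-\sum_a\partial\varphi_a\partial^{-1}\varphi_a\partial$ is a skew-adjoint differential operator with $D(1)=h=0$. Write $D=\partial P\partial+\kappa\partial$ with $P$ differential and $\kappa\in R$. Then
$$0=D+D^*=\partial(P+P^*)\partial-\kappa'.$$
Applying this to $1$ gives $\kappa'=0$, and then $P^*=-P$. This is (3.7).

For $J=P+\sum_a\varphi_a\partial^{-1}\varphi_a$ we have $Y\partial^{-1}=J_\tau+\kappa_\tau\partial^{-1}-(\partial^{-1}wJ-Jw\partial^{-1})$. By (2.1),
$$(\partial^{-1}wP-Pw\partial^{-1})_-=-P(w)\circ1,$$
$$\partial^{-1}w\varphi\partial^{-1}\varphi-\varphi\partial^{-1}\varphi w\partial^{-1}=\omega\circ\varphi-(\varphi\omega)\circ1.$$
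These give (3.8). ∎

### 3.2 A single member of the hierarchy

One might hope that a single system (1.6), taken apart from the other flows, escapes the constraint. The next theorem shows that it also lacks the freedom found in Theorem 1. It covers the two (2+1)-dimensional examples of the second kind in [4], namely $(n,k)=(3,2)$ and $(3,4)$.

**Theorem 2.** Let $n\ge3$ be odd, let $M$ be given by (1.5), and put $d=k/2+2N$. Regard (1.6) as a system of differential equations for $q_i,r_i,u_1,u_3,\dots$. The differential ideal that it generates contains a nonzero polynomial over $\mathbb Q$ in the derivatives $\partial_x^i\partial_\tau^ju$ with $i\geq 0$ and $0\le j\le d$.

**Proof.** Write $t=t_n$ and suppose that the ideal contains no such polynomial. Among the differential ideals that contain it and avoid all these nonzero polynomials, a maximal one is prime [11]. So (1.6) has a solution in a differential field for which the listed derivatives of $u$ are algebraically independent over $\mathbb Q$.

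In this proof only, let $K$ be the algebraic closure of that field. The map $a\mapsto\sum_i a^{(i)}x^i/i!$ embeds the solution in $R=K[[x]]$, with $\partial_t$ and $\partial_\tau$ acting on coefficients. Formula (3.2) and Lemma 3 remain valid.

The two parts of (1.6) under $\dagger$ are
$$H_t=[B_n,H],\qquad [\partial_t-B_n,\ \partial_\tau-\partial^{-1}w]=0.$$
Hence $Y=H_\tau-[\partial^{-1}w,H]$ satisfies $Y_t=[B_n,Y]$.

Let $\mathcal A\subset\operatorname{Frac}R$ consist of the elements that satisfy a nontrivial algebraic ODE in $x$ over the $\partial$-field generated by the coefficients of $H$. We use three standard facts [11].

- $\mathcal A$ is a $\partial$-field, and it contains every solution in $\operatorname{Frac}R$ of a nontrivial algebraic ODE over $\mathcal A$.
- Any $d+1$ elements of $\mathcal A$ are $\partial$-algebraically dependent over $\mathbb Q$. Indeed, $H$ is built from the $d$ functions $u_1,u_3,\dots,u_{k-1},q_i,r_i$.
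- A derivation that commutes with $\partial$ and maps the coefficients of $H$ into $\mathcal A$ preserves $\mathcal A$. To see this, apply it to the minimal equation of an element.

Since $u\in\mathcal A$, we reach a contradiction if $H_\tau$ has its coefficients in $\mathcal A$. It suffices to show this for $Y$ and $w$.

The operator $[B_n,H]=H_t$ has order at most $k-2$. Its coefficient of $\partial^{k+j-1}$, for $j\geq 0$, therefore expresses the $x$-derivative of the $j$-th coefficient of $B_n$ through the higher ones and $H$. So $B_n$ has coefficients in $\mathcal A$, and $\partial_t$ preserves $\mathcal A$. In the same way, the coefficient of $\partial^{n+j-1}$ in $Y_t=[B_n,Y]$ shows by downward induction that $Y$ has coefficients in $\mathcal A$.

Next, let $A$ be any operator of finite rank $p$ with coefficients in $\mathcal A$, and write $A_-=\sum_{i=1}^p\alpha_i\partial^{-1}\beta_i$. Then
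$$a_{jl}=\sum_i\alpha_i^{(j)}\beta_i^{(l)}=\operatorname{res}\,\partial^jA(-\partial)^l\in\mathcal A.$$
Each $\alpha_i$ solves the linear equation $\det(a_{j0},\dots,a_{j,p-1},y^{(j)})_{0\le j\le p}=0$. Its leading coefficient is the product of the Wronskians of the $\alpha_i$ and of the $\beta_i$, which is nonzero. So $\alpha_i\in\mathcal A$, and likewise $\beta_i\in\mathcal A$. In particular $\varphi_a,h\in\mathcal A$, and the negative parts of (3.6) and (3.8) lie in $\mathcal A\otimes\mathcal A$.

If $h\notin E$, apply to the second tensor factor in (3.6) a $K$-linear functional that vanishes on $E$ and equals $1$ on $h$. The result is $w$ plus a $K$-linear combination of $h$ and the $\varphi_a'$. So $w\in\mathcal A$.

If $h\in E$, use (3.8) and a functional that vanishes on the $\varphi_a$ and equals $1$ on $1$. This gives $\sigma\in\mathcal A$. Then $w$ and the $\omega_a$ solve
$$P(w)+\sum_a\varphi_a\omega_a=\sigma-\tfrac12\kappa_\tau,\qquad\omega_a'=w\varphi_a .$$
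Since $P$ is monic, this is a first-order linear system over $\mathcal A$ for $w,\dots,w^{(k-2)}$ and the $\omega_a$. Again $w\in\mathcal A$. ∎

## 4. The isospectrality of finite rank constraints

In this section $L=\partial+u_1\partial^{-1}+\cdots$ is any operator over $R$, not necessarily of B-type. For nonzero $g\in V=K((z^{-1}))$, let $\operatorname{ord}g$ be its degree in $z$, and put
$$\operatorname{rk}g=\operatorname{rank}g(L),\qquad \operatorname{ht}g=\operatorname{rk}g+\max(\operatorname{ord}g,0).$$

For $A=\sum a_i(x)\partial^i$ put $A|_0=\sum a_i(0)z^i$. The point of the Sato Grassmannian attached to $W$ is the span $U$ of the series $v_j=(\partial^jW)|_0$, $j\ge0$. The map $A|_0\mapsto(AW)|_0$ is a linear automorphism of $V$ that sends $K[z]$ onto $U$. Together with (3.1), this gives
$$\operatorname{rank}A=\dim\big(U+\operatorname{span}_{j\geq 0}\,(\partial^jAW)|_0\big)/U. \tag{4.1}$$
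In particular, $\operatorname{rk}g=\dim(U+gU)/U$. This is the Grassmannian description of constraints used in [12].

Two subspaces are *commensurable* if their intersection has finite codimension in both. In that case we put $[T:T']=\dim T/(T\cap T')-\dim T'/(T\cap T')$.

The field in the next lemma is the spectral field of Casper, Horozov, Iliev and Yakimov [13], who developed its Burchnall-Chaundy theory. We include a proof because we need the degree bound.

**Lemma 4.** (a) The series of finite rank form a field. For nonzero $g$ in it we have $\operatorname{rk}g\ge-\operatorname{ord}g$ and $\operatorname{ht}(1/g)=\operatorname{ht}g$. Also $[T:gT]=\operatorname{ord}g$ for every $T$ commensurable with $U$.

(b) Every subfield $F\supsetneq K$ of this field is the function field of a smooth projective curve $\Gamma$ over $K$. For $f\in F\setminus K$ we have $\deg f=[F:K(f)]\le\operatorname{ht}f$.

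**Proof.** (a) The nonzero elements of $U$ have the orders $0,1,2,\dots$. Those of $U+gU$ have exactly $\operatorname{rk}g$ further orders, and those of $gU$ have all orders $\ge\operatorname{ord}g$. Hence
$$\operatorname{rk}(1/g)=\dim(U+gU)/gU=\operatorname{rk}g+\operatorname{ord}g .$$
The claims follow from this, the subadditivity of the rank and the additivity of $[\,:\,]$.

(b) Fix $g\in F$ and put $d=\operatorname{ht}f$. The subspace $U'=\{a\in U:g^ja\in U\text{ for }0\le j\le d\}$ has finite codimension. A nonzero linear combination $\xi$ of the monomials $f^ig^j$, with $0\le i\le n$ and $0\le j\le d$, maps $U'$ into $\sum_{i=0}^nf^iU$. The latter has dimension at most $n\operatorname{rk}f$ modulo $U$. So $\operatorname{rk}\xi\le n\operatorname{rk}f+O(1)$, and
$$-n\operatorname{rk}f-O(1)\le\operatorname{ord}\xi\le n\max(\operatorname{ord}f,0)+O(1).$$
The $(n+1)(d+1)$ monomials therefore span a space of dimension at most $nd+O(1)$, and they are dependent for large $n$. Thus every $g\in F$ has degree at most $d$ over $K(f)$. The primitive element theorem finishes the proof. ∎

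The valuation $-\operatorname{ord}$ defines a point $\infty\in\Gamma$. Let $F_n$ be the space of functions with a pole of order at most $n$ at $\infty$ and no other pole. Let $\mathfrak g$ be the genus of $\Gamma$.

**Theorem 3.** Suppose that $L_\tau=[M,L]$ for an operator $M$ of finite rank $\gamma$. Let $F$ be as in Lemma 4(b) and closed under $\partial_\tau$. If the orders of all nonzero elements of $F$ are divisible by an integer $e>\gamma$, then every $F_n$ has a basis of $\tau$-independent series.

**Proof.** We show that $\partial_\tau$ preserves the local ring of every point other than $\infty$. This is the absence of movable singularities in the sense of [14]. Since $\operatorname{ord}g_\tau\le\operatorname{ord}g$, it implies that $\partial_\tau$ preserves $F_n$. A fundamental matrix of the resulting linear system then gives the basis.

Suppose that $\partial_\tau$ does not preserve the local ring $\mathcal O$ at a point $\mathfrak p\ne\infty$, and let $\zeta$ be a local parameter there. On expansions,
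$$\partial_\tau\sum c_i\zeta^i=\sum c_{i,\tau}\zeta^i+\zeta_\tau\sum ic_i\zeta^{i-1},$$
because both sides are derivations on $F$ that agree on $K(\zeta)$. So $\zeta_\tau$ has a pole of some order $s\ge1$. Consequently, if $s+1$ does not divide $c$, then
$$\partial_\tau^j(\zeta^c)\text{ has valuation exactly }c-j(s+1)\text{ at }\mathfrak p. \tag{4.2}$$

We have $M-W_\tau W^{-1}=\mu(L)$ for some $\mu\in V$. Put $\nabla=\partial_\tau+\mu$. Then $\nabla v_j=(\partial^jMW)|_0$, so (4.1) gives
$$\dim(U+\nabla U)/U\le\gamma,\qquad \nabla(ga)=g_\tau a+g\nabla a. \tag{4.3}$$
We shall show that the poles in (4.2) grow faster than (4.3) allows.

*Step 1: shrinking $U$.* Fix $f\in F\setminus K$, and let $U_0\subset U$ have finite codimension. The image of $\sum_{i=0}^nf^iU$ in $FU/FU_0$ has $K$-dimension at most $n\operatorname{rk}f+O(1)$ and at least $(n+1)\dim_FFU/FU_0$. So $\dim_FFU/FU_0\le\operatorname{rk}f$.

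Choose $U_0$ to maximize this dimension, and put $\mathcal V=FU_0$. Every subspace of finite codimension in $U_0$ then spans $\mathcal V$ over $F$. One such subspace is $\{a\in U_0:\nabla a\in U_0\}$, so $\nabla\mathcal V\subset\mathcal V$. Replace $U$ by $U\cap\mathcal V$. Then (4.3) still holds, and every subspace of finite codimension in $U$ spans $\mathcal V$.

*Step 2: the local rank.* Put $\Lambda=\mathcal OU$ and $\nu=\dim\Lambda/\zeta\Lambda$. This is finite, since $\Lambda/\zeta\Lambda$ is a quotient of $U/(U\cap\zeta U)$. We claim that $\nu\ge e$.

For $n>\mathfrak g$, the Riemann-Roch space of the divisor $n\mathfrak p-(n-\mathfrak g)\infty$ contains a nonzero function. Its inverse $g$ has its only zero at $\mathfrak p$, of order at most $n$, and $\operatorname{ord}g\ge e(n-\mathfrak g)$. As $\mathfrak p$ is the only zero, $\mathcal O$ is a finite module over $K[g]_{(g)}$. Hence $\Lambda=K[g]_{(g)}T_0$ for some $T_0$ commensurable with $U$.

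Put $T_l=\sum_{i=0}^lg^iT_0$. The increasing subspaces $T_0\cap gT_l$ have finite codimension in $T_0$, so they stabilize. For large $l$,
$$\Lambda/g\Lambda\cong T_0/(T_0\cap gT_l)\cong T_{l+1}/gT_l .$$
By Lemma 4(a) this space has dimension $[T_{l+1}:T_l]+\operatorname{ord}g\ge\operatorname{ord}g$. Its dimension is also at most $n\nu$. So $n\nu\ge e(n-\mathfrak g)$ for all large $n$, which proves the claim.

*Step 3: completion.* Complete $\mathcal V$ with respect to the subspaces $\zeta^n\Lambda$. Since $\Lambda$ is torsion-free, we obtain $\hat\Lambda\cong K[[\zeta]]^\nu$ inside $\hat{\mathcal V}\cong K((\zeta))^\nu$. By (4.3) there is $c_0$ with $\nabla(\zeta^n\Lambda)\subset\zeta^{n-c_0}\Lambda$ for all $n$, so $\nabla$ extends continuously.

Let $\hat U$ be the closure of the image of $U$. A closed subspace plus a finite-dimensional one is closed. Hence (4.3) holds for $\hat U$, and $\dim(\hat U+\zeta\hat U)/\hat U$ is finite. The closed subspace $\{a\in\hat U:\zeta a\in\hat U\}$ thus has finite codimension in $\hat U$, so it contains $\hat U\cap\zeta^n\hat\Lambda$ for some $n$.

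This intersection is closed and $\zeta$-stable, so it is a $K[[\zeta]]$-module. It contains the image of a subspace of finite codimension in $U$, so it has rank $\nu$ by Step 1. Therefore $\zeta^c\hat\Lambda\subset\hat U\subset\hat\Lambda$ for all large $c$. Fix such a $c$ that is not divisible by $s+1$.

*Step 4: counting dimensions.* Put
$$U^{(j)}=\hat U+\nabla\hat U+\dots+\nabla^j\hat U,\qquad U_{(j)}=\{a:\nabla^ia\in\hat U\text{ for }0\le i\le j\}.$$
These are $K$-subspaces. Induction from (4.3) gives $\dim U^{(j)}/\hat U\le j\gamma$. Also $\dim\hat U/U_{(j)}\le j\gamma$, because $U_{(j+1)}$ is the kernel of the $K$-linear map $\nabla^{j+1}:U_{(j)}\to(\hat U+\nabla\hat U)/\hat U$.

Since $\zeta^c\hat U\subset\hat U$, every $a\in U_{(j)}$ satisfies
$$\partial_\tau^j(\zeta^c)\,a=\sum_{i=0}^j(-1)^{j-i}\binom ji\nabla^i\big(\zeta^c\nabla^{j-i}a\big)\in U^{(j)} .$$
Compare the dimensions of the images of $\partial_\tau^j(\zeta^c)U_{(j)}$ and $U^{(j)}$ in $\hat{\mathcal V}/\hat\Lambda$. By (4.2),
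$$\nu\big(j(s+1)-c\big)-j\gamma-\dim\hat\Lambda/\hat U\le j\gamma .$$
Letting $j\to\infty$ gives $2e\le\nu(s+1)\le2\gamma$, a contradiction. ∎

**Remark 1.** The bound $e>\gamma$ is sharp for every $e$. Put $y=(z^{2e}+2\tau)^{1/2}$ and $U=\bigoplus_{i=0}^{e-1}z^iK[y]$. This point lies in the big cell, so it comes from a dressing operator $W$. Since $y_\tau=1/y$, formula (4.1) shows that $M=W_\tau W^{-1}$ has rank $e$. The orders in $F=K(y)$ are divisible by $e$, but $F_1=K+Ky$ is not closed under $\partial_\tau$.

## 5. The general solution of the second kind of mcBKP hierarchy

Let $k$ be even and $m\ge0$. We introduce two systems in the variables $x,\tau$.

**System A.** The unknowns are $w,\varphi_1,\dots,\varphi_m$ and a skew-adjoint differential operator $P=\partial^{k-1}+\cdots$. The function $\kappa(\tau)$ is arbitrary, and $H$ is given by (3.7). The equations are
$$\begin{gathered}P_\tau=(\partial^{-1}wP-Pw\partial^{-1})_+,\qquad \varphi_{a,x\tau}=w\varphi_a,\\ P(w)+\sum_a\varphi_a\varphi_{a,\tau}=-\tfrac12\kappa_\tau .\end{gathered} \tag{5.1}$$

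**System B.** The unknowns are $\varphi_1,\dots,\varphi_m$ and a skew-adjoint differential operator $Q=\partial^{k+1}+\cdots$. The functions $c_a(\tau)$ are arbitrary, and $H$ is given by (3.4). The equations are
$$\begin{gathered}Q_\tau=(w\partial^{-1}Q-Q\partial^{-1}w)_+,\qquad w=\sum_ac_a\varphi_a',\\ \varphi_{a,x\tau}=w\varphi_a+c_a\Big(Q(1)-\sum_b\varphi_b\varphi_b'\Big).\end{gathered} \tag{5.2}$$

By Lemma 1, it suffices to describe the solutions at $\hat t=0$.

**Theorem 4.** A B-type operator $L$ over $R$ solves (1.3), (1.5) for some $N$ and some $q_i,r_i$ if and only if
$$f_0(L)=H, \tag{5.3}$$
where $f_0\in z^k+z^{-2}\mathbb C[[z^{-2}]]$ is independent of $\tau$ and $H$ is the operator of a solution of System A or System B.

Given $N$, one can take $m$ bounded in terms of $k$ and $N$. Conversely, every such $f_0$ and every solution of (5.1) or (5.2) determine a solution $L$ with $N=\lceil m/2\rceil+1$.

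**Proof.** *Step 1: removing $\tau$ from the constraint.* Let $L$ be a solution, with $f$ and $w$ as in (3.3). If $f_\tau=0$, take $f_0=f$. Otherwise note that
$$f_\tau(L)=(f(L))_\tau-[\partial^{-1}w,f(L)]$$
has rank at most $8N+6$. By Lemma 4, $F=K(f,f_\tau)$ is the function field of a curve. Differentiating the minimal polynomial of $f_\tau$ over $K(f)$ shows that $F$ is closed under $\partial_\tau$.

All elements of $F$ are even series, and $L_\tau=[\partial^{-1}w,L]$. So Theorem 3 applies with $e=2$ and $\gamma\le1$. It gives $\tau$-independent elements of $F_{2\mathfrak g+2}$ with poles of exact orders $2\mathfrak g+2$ and $2\mathfrak g+1$. Their ratio $y$ has a simple pole at $\infty$, and $\deg y\le2\mathfrak g+2$.

Let $p$ be the polynomial over $K$, of degree at most $k/2$, for which $f-p(y)$ vanishes at $\infty$. Put $f_0=p(y)$. This is an even series of finite rank, and $f_0=z^k+O(z^{-2})$. Hence $\partial_\tau f_0=p_\tau(y)$ has negative order, which forces $p_\tau=0$. So $f_0$ is independent of $\tau$.

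*Step 2: bounding the rank.* If $f_0=f$, its rank is at most $2N+1$. Otherwise, by Lemma 4, the degrees $d=\deg f$ and $d_1=\deg f_\tau$ are bounded in terms of $k$ and $N$. Riemann's inequality gives $\mathfrak g\le(d-1)(d_1-1)$, so $d_0=\deg f_0\le k(\mathfrak g+1)$ is bounded too.

Put $l=d_0+d_1$. The span $T$ of the $f^if_\tau^j$, with $0\le i\le l$ and $0\le j<d$, has dimension $(l+1)d$. Both $T$ and $f_0T$ lie in a Riemann-Roch space of dimension at most
$$ld+(d-1)d_1+d_0+1<2(l+1)d .$$
So they intersect nontrivially, and $f_0$ is a ratio of two elements of $T$. The height is subadditive for sums and products and invariant under inversion. Hence $\operatorname{rk}f_0$ is bounded in terms of $k$ and $N$.

*Step 3: the two systems.* Now put $H=f_0(L)$. Then $H^\dagger=H$, and $Y=H_\tau-[\partial^{-1}w,H]=0$ by Step 1. Apply Lemma 3. In $(R/E)\otimes(R/E)$, the negative part of (3.6) reads
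$$w\otimes h+h\otimes w=0 .$$
So $h\in E$ or $w\in E$. In the first case make $h=0$ and put $c_a=0$. In the second case write $w=\sum_ac_a\varphi_a'$. In both cases (3.6) gives
$$\sum_a(\varphi_{a,x\tau}-w\varphi_a-c_ah)\circ\varphi_a'=0 .$$
Since the $\varphi_a'$ are independent, there is a skew-symmetric matrix $A$ over $K$ with
$$\varphi_{a,x\tau}-w\varphi_a-c_ah=\sum_bA_{ab}\varphi_b' .$$

For a fundamental matrix $O$ of $O_\tau=AO$, the product $O^TO$ is constant, so we may take $O$ orthogonal. Replacing $(\varphi,c)$ by $(O^T\varphi,O^Tc)$ preserves $H$, $h$ and $w$, and makes $A=0$.

In the second case we now have (5.2), whose first equation is the differential part of (3.6). In the first case $\varphi_{a,x\tau}=w\varphi_a$, so we may take $\omega_a=\varphi_{a,\tau}$ in (3.8). Its differential part is the first equation of (5.1), and its negative part gives $\sigma=0$, which is the last.

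*Step 4: the converse.* A solution of (5.1) or (5.2) satisfies $H^\dagger=H$. By (3.8) or (3.6), it also satisfies $H_\tau=[\partial^{-1}w,H]$. The root $H^{1/k}$ is of B-type and obeys the same Lax equation. Equation (5.3) defines $L$ as an odd series in $H^{1/k}$ with constant coefficients. So $L$ is of B-type, $B_k=H_+$, and $L_\tau=[M,L]$ for $M=H+\partial^{-1}w$.

By (3.5), with $h=0$ for System A,
$$M=B_k-\sum_a\varphi_a\partial^{-1}\varphi_a'+\partial^{-1}(w-h).$$
Put $\varphi_{m+1}=0$ and $N=\lceil m/2\rceil+1$. Then $M$ has the form (1.5) with
$$q_j=\varphi_{2j-1}+\mathrm i\varphi_{2j},\quad r_j=-\tfrac12(\varphi_{2j-1}-\mathrm i\varphi_{2j})\quad(j<N),\qquad q_N'=w-h,\quad r_N=1. \qquad ∎$$

**Remark 2.** Replacing $L$ by $H^{1/k}$ changes the flows (1.2) by a constant triangular transformation and makes $f_0=z^k$. For System A, (5.3) then reads $L^k=B_k-\sum_a\varphi_a\partial^{-1}\varphi_a'$, which is the constraint of Loris [6]. In [4] a constraint of this type is imposed as an optional reduction. Theorem 4 shows that every solution already satisfies this constraint or its variant (3.4).

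It remains to check that the two systems hide no further conditions.

**Theorem 5.** Each system has a unique solution over $\mathbb C[[x,\tau]]$ for arbitrary power series data of the following form.

- System A: the values of $P,\varphi_a$ at $\tau=0$, the function $\kappa(\tau)$, and the values of $\varphi_{a,\tau},w,w',\dots,w^{(k-2)}$ at $x=0$.
- System B: the values of $Q,\varphi_a$ at $\tau=0$, the functions $c_a(\tau)$, and the values of $\varphi_{a,\tau}$ at $x=0$.

**Proof.** In (5.1) put $\omega_a=\varphi_{a,\tau}$, and suppose that $P,\varphi_a$ are known modulo $\tau^j$. The last two equations form a regular linear system in $x$ for $w,\omega_a$ with prescribed initial values. It determines them modulo $\tau^j$. The first equation and $\varphi_{a,\tau}=\omega_a$ then determine $P,\varphi_a$ modulo $\tau^{j+1}$. The right side of the first equation is skew-adjoint and has order less than $k-1$, so the form of $P$ is preserved.

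For (5.2) the argument is the same, with $\varphi_{a,\tau}$ found by one integration in $x$. ∎

For fixed $k$ and $N$, the solutions $L$ of the second kind thus lie in families that depend on the constants in $f_0$ and on finitely many functions of one variable. We now write out the lowest cases.

**Example 1 (System A with $k=2$).** Here $P=\partial$ and $2u=\kappa+\sum_a\varphi_a^2$. The $\tau$-flow and the $t_3$-flow are
$$\varphi_{a,x\tau}=w\varphi_a,\qquad w'+\sum_a\varphi_a\varphi_{a,\tau}=-\tfrac12\kappa_\tau,\qquad \varphi_{a,t_3}=\varphi_a'''+3u\varphi_a'. \tag{5.4}$$
For $m=1$ the first two equations are the real Maxwell-Bloch system with pumping [15]. If also $\kappa=0$, they are solved by $\varphi=\theta_x$ and $w=\cos\theta$ whenever $\theta_{x\tau}=\sin\theta$. So every power series solution of the sine-Gordon equation gives a solution of the second kind with $N=2$ and $u=\frac12\theta_x^2$.

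**Example 2 (System A with $k=4$).** Here $P=\partial^3+4u\partial+2u'$, and (5.1) becomes
$$u_\tau=-w',\qquad\varphi_{a,x\tau}=w\varphi_a,\qquad w'''+4uw'+2u'w+\sum_a\varphi_a\varphi_{a,\tau}=-\tfrac12\kappa_\tau. \tag{5.5}$$
For $m=0$ and constant $\kappa$, this is the first negative KdV flow.

**Example 3 (System B).** For $k=2$ we have $Q=\partial^3+2u\partial+u'$, and (5.2) becomes
$$u_\tau=-\sum_ac_a\varphi_a'',\qquad \varphi_{a,x\tau}=\varphi_a\sum_bc_b\varphi_b'+c_a\Big(u'-\sum_b\varphi_b\varphi_b'\Big). \tag{5.6}$$
For general $k$, the case $m=1$, $c_1=1$ has $\varphi_{x\tau}=Q(1)$. Up to scaling, it is the first negative flow of the Drinfeld-Sokolov hierarchy of type D [16].

## 6. Conclusion

The zero-curvature theorems of [4] hold for both kinds of mcBKP hierarchy, but the two kinds have very different sets of solutions. The first kind is the only extension of the form (1.3) that admits arbitrary data, and its field $u$ can be any power series in $x$ and $\tau$ at $\hat t=0$. The Lax operators of the second kind are exactly those given by the (1+1)-dimensional systems (5.1) and (5.2). Several members of these systems are classical; what is new is that they exhaust the hierarchy. Theorem 3, which makes the classification possible, applies to any KP flow with finitely many sources.

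Three questions remain open. Theorem 4 concerns the whole hierarchy, and for an isolated member (1.6) we have proved only Theorem 2. The bound on $m$ is not optimized. Finally, for matrices $C$ that are neither symmetric nor skew-symmetric, Theorem 1 shows that the data are constrained, but we have not classified the solutions.

## Reference

[1] V. K. Mel'nikov, Lett. Math. Phys. 7 (1983) 129-136.

[2] X. J. Liu, Y. B. Zeng and R. L. Lin, Phys. Lett. A 372 (2008) 3819-3823.

[3] X. B. Hu and H. Y. Wang, Inverse Problems 22 (2006) 1903-1920.

[4] H. X. Wu, X. J. Liu and Y. B. Zeng, Two new multi-component BKP hierarchies, arXiv:0711.0490.

[5] I. Loris and R. Willox, J. Math. Phys. 40 (1999) 1420-1431.

[6] I. Loris, J. Phys. A: Math. Gen. 34 (2001) 3447-3459.

[7] R. L. Lin, T. C. Cao, X. J. Liu and Y. B. Zeng, Theor. Math. Phys. 186 (2016) 307-319, arXiv:1604.03785.

[8] E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Physica D 4 (1982) 343-365.

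[9] L. A. Dickey, Soliton Equations and Hamiltonian Systems (World Scientific, Singapore, 2003).

[10] P. G. Grinevich and I. A. Taimanov, Spectral conservation laws for periodic nonlinear equations of the Melnikov type, arXiv:0801.4143.

[11] E. R. Kolchin, Differential Algebra and Algebraic Groups (Academic Press, New York, 1973).

[12] G. F. Helminck and J. W. van de Leur, Comm. Math. Phys. 193 (1998) 627-641.

[13] W. R. Casper, E. Horozov, P. Iliev and M. Yakimov, A Burchnall-Chaundy-Krichever theory for fractional differential operators, arXiv:2108.12010.

[14] M. Matsuda, First Order Algebraic Differential Equations, Lecture Notes in Math. 804 (Springer, Berlin, 1980).

[15] S. P. Burtsev, V. E. Zakharov and A. V. Mikhailov, Theor. Math. Phys. 70 (1987) 227-240.

[16] S. Q. Liu, C. Z. Wu and Y. Zhang, On the Drinfeld-Sokolov hierarchies of D type, arXiv:0912.5273.
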